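\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}

\title{A Sum Rule for the Elasticity of Semiflexible Biopolymer Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the elasticity of gels made by crosslinking long, weakly bending filaments in thermal equilibrium, with no affine or effective-medium approximation. For every arrangement and stiffness of the crosslinks, the mean square displacement of the filaments fixes the creep compliance within a factor of two at all times. For random crosslinks, we derive upper and lower bounds on the plateau modulus that have the same scaling. For many weak crosslinks, we find the complex modulus and the force-extension relation in closed form. In that limit, six sevenths of the static compliance comes from curvature frozen in at gelation, and only one seventh from entropy.
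\end{abstract}
\maketitle

Cells and tissues owe much of their rigidity to crosslinked networks of protein filaments such as F-actin and fibrin \cite{RMP}. The persistence length $\ell_p=\kappa/kT$ of these filaments, where $\kappa$ is the bending modulus, is often much larger than the mean distance $\ell_c$ between crosslinks. MacKintosh, K\"as, and Janmey \cite{MKJ} traced the elasticity of such gels to the pulling out of small thermal undulations. With the prefactor of Ref.~\cite{GM}, their plateau modulus is
\begin{equation}
G'=6\rho\kappa\ell_p/\ell_c^3, \label{Affine}
\end{equation}
where $\rho$ is the filament length per unit volume. When $\ell_c$ is of the order of the mesh size $\xi\sim\rho^{-1/2}$, this gives $G'\sim\rho^{5/2}$. The formula and its nonlinear extensions are widely used to interpret experiments \cite{Gardel,Storm}. It assumes that the crosslinks move affinely, and that the strands between them are independent, equally long, and straight on average.

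Each of these assumptions has since been examined. Networks of short filaments deform nonaffinely \cite{Mikado}, and affine deformation is unstable when the strand lengths are broadly distributed \cite{HF}. The closest analytical treatment of a thermal network is the effective-medium theory of Chen, Markovich, and MacKintosh \cite{CMM}. It includes crosslink fluctuations and finite filament length, and for long filaments it changes the 6 in Eq.~(\ref{Affine}) to about 6.7. It takes the undeformed filaments to be straight. Crosslinks, however, form between filaments that are already bent, and they preserve part of that bending. Quenched undulations are known to add compliance. They have been studied in athermal simulations \cite{Onck}, for single filaments with prescribed disorder \cite{Quenched}, and through the distribution of end-to-end distances in affine models \cite{Storm,Blundell}. Equilibrium crosslinking has been treated for aligned chains near the gel point \cite{BUZ}.

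Here we treat all of these effects together for long filaments, in the same weakly bending approximation as Ref.~\cite{MKJ}. We show that the creep compliance of an isotropic gel obeys
\begin{equation}
J(t)=\chi(t)\,\frac{15\,M(t)}{2\rho\kappa},\qquad \frac12\le\chi(t)\le1, \label{SumRule}
\end{equation}
where $M(t)$ is the transverse mean square displacement of a point on a filament. At long times $M=2r^2$, where $r^2$ is the variance of such a point about its mean position. The plateau modulus $G'=1/J(\infty)$ therefore satisfies
\begin{equation}
\frac{\rho\kappa}{15r^2}\le G'\le\frac{2\rho\kappa}{15r^2}. \label{Window}
\end{equation}
The spacing, stiffness, and connectivity of the crosslinks do not appear. We then use this result to bound the modulus of a random network, and to solve the case of weak crosslinks.

In our model, inextensible filaments run from wall to wall of a convex sample of volume $V$. Filament $i$ has length $L_i$ and axis ${\bf n}_i$, and the axes are distributed isotropically. Its transverse deflection $u_i(s)$ vanishes at both ends, and the length stored in undulations is $S_i=\frac12\int|u_i'|^2ds$. One end is anchored. The other can slide along the axis and carries a tension $\tau_i$. Steric interactions are omitted. The energy is
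\begin{equation}
E=\frac\kappa2\sum_i\int|u_i''|^2ds+\sum_i\tau_iS_i
+\frac K2\sum_\alpha|(Bu)_\alpha-y_\alpha|^2. \label{Energy}
\end{equation}
For a crosslink $\alpha$ of stiffness $K$ between filaments $i$ and $j$, $(Bu)_\alpha=u_i(s_\alpha)-u_j(s'_\alpha)$, and $y_\alpha$ is the value of this vector at which the link is relaxed. Axial displacements are of second order in $u$ and drop out of the last term. Thus Eq.~(\ref{Energy}) is the leading order in $kT/\kappa$ at fixed geometry. Limits of large samples will be taken afterwards.

For the present, $B$ may be any linear map. This allows unequal stiffnesses, junctions of any functionality, and links that constrain angles. Rigid links are included as a limit.

The crosslink sites are chosen independently of the undulations. The links form on an equilibrium conformation $u^*$ of the free filaments, each with a thermal extension:
\begin{equation}
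y=Bu^*+\eta. \label{Formation}
\end{equation}
The components of $\eta$ are independent Gaussian variables of variance $b^2=kT/K$. The probability of $y$ is then proportional to the partition function of the resulting gel, which is the prescription of Deam and Edwards \cite{DE}. From then on, $y$ is frozen. We use brackets for thermal averages and an overbar for the average over frozen variables. The quantities $J$, $M$, and $r^2$ include both averages.

By Bayes' rule, the Boltzmann distribution of Eq.~(\ref{Energy}) at zero tension is the conditional distribution of $u^*$ given $y$ \cite{NoteBayes}. This has two consequences. First, $r^2$ is the smallest mean square error with which $u^*(s)$ can be estimated from $y$. Second, after averaging over $y$, the filaments in the gel have the statistics of free filaments. That is, $u$ is Gaussian with zero mean and covariance $C_0=D^{-2}/\ell_p$, where $D=-d^2/ds^2$ acts on each filament and polarization, with $u=0$ at the ends.

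To apply a shear stress $\sigma$, we switch on the tensions $\tau_i=15\sigma n_{ix}n_{iy}/\rho$ at $t=0$. The isotropic average of $n_x^2n_y^2$ is $1/15$, so the stress $V^{-1}\sum_i\tau_iL_i{\bf n}_i{\bf n}_i$ is a pure shear $\sigma_{xy}=\sigma$, and
\begin{equation}
\sum_i\tau_i^2L_i=15V\sigma^2/\rho. \label{Norm}
\end{equation}
The strain $\theta=J(t)\sigma$ is the conjugate variable, defined by $V\sigma\theta=\sum_i\tau_i\,\delta L_i$, where $\delta L_i$ is the mean extension \cite{NoteLoad}. Nothing is imposed on the interior of the sample.

The load adds to the energy the term $A=\frac12u\cdot Qu$, where $Q=\tau_iD$ on filament $i$. The fluctuation-dissipation theorem gives
\begin{equation}
V\sigma^2J(t)=\frac1{2kT}\,\overline{\langle[A(t)-A(0)]^2\rangle}, \label{FDT}
\end{equation}
with the right side evaluated in the unloaded gel. We take overdamped dynamics with any constant, symmetric, positive mobility $\Gamma$, which may include hydrodynamic coupling. Let $H=\kappa D^2+KB^TB$ and $u_\pm=u(t)\pm u(0)$. The covariance of $u_-$ is $2\Delta$, where
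\begin{equation}
\Delta(t)=kT\,H^{-1/2}\left[1-e^{-tH^{1/2}\Gamma H^{1/2}}\right]H^{-1/2}.
\end{equation}
As operators, $0\le\Delta\le kTH^{-1}\le C_0$.

The mean shape $\langle u\rangle$ is linear in $y$, and the fluctuations about it do not depend on $y$. Hence $u_+$ and $u_-$ are jointly Gaussian under the combined average. They are uncorrelated by time reversal, and therefore independent. Since $u(t)$ has covariance $C_0$, that of $u_+$ is $4C_0-2\Delta$. Inserting $A(t)-A(0)=\frac12u_+\cdot Qu_-$ in Eq.~(\ref{FDT}), we obtain
\begin{equation}
kT\,V\sigma^2J(t)=\Tr(QC_0Q\Delta)-\tfrac12\Tr(Q\Delta Q\Delta). \label{Trace}
\end{equation}

The first trace is local, because $QC_0Q$ is just multiplication by $\tau_i^2/\ell_p$. By Eq.~(\ref{Norm}) it equals $15V\sigma^2M(t)/(2\rho\ell_p)$. Here $M$ is the contour average of $\overline{\langle|u_-(s)|^2\rangle}$ with weight $\tau_i^2$, which is the ordinary average for an isotropic network. The second trace contains all correlations between different points and different filaments. It is nonnegative, being the trace of the square of $\Delta^{1/2}Q\Delta^{1/2}$. It is also no larger than the first, since their difference is the trace of the product of two nonnegative operators, $Q(C_0-\Delta)Q$ and $\Delta$. This proves Eqs.~(\ref{SumRule}) and (\ref{Window}).

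Independent hinged strands of length $\ell_c$ correspond to $B=0$ and $L_i=\ell_c$. Then $\Delta(\infty)=C_0$, $\chi=1/2$, and $r^2=\ell_c^3/(45\ell_p)$, which gives back Eq.~(\ref{Affine}). The classical model is thus the stiffest possible gel for a given $r$.

The factor $\chi(\infty)$ measures how much of the elasticity is entropic. Suppose that the gel forms at temperature $T_0$ and is tested at $T$, with $\kappa$ and $K$ unchanged. The mean shape $m=\langle u\rangle$ does not depend on $T$. Its covariance is $kT_0[(\kappa D^2)^{-1}-H^{-1}]$, as follows by subtracting the thermal covariance from $C_0$ at $T=T_0$. The thermal variance of $A$ is $kT\,m\cdot QH^{-1}Qm+\frac12(kT)^2\Tr[(QH^{-1})^2]$, so
\begin{equation}
\frac{V\sigma^2}{G'}=kT_0\Tr\left\{Q\left[(\kappa D^2)^{-1}-H^{-1}\right]QH^{-1}\right\}
+\frac{kT}2\Tr\left[(QH^{-1})^2\right]. \label{Split}
\end{equation}
The first term describes the straightening of frozen bends and persists at $T=0$. The second is entropic, and at $T=T_0$ it is a fraction $(1-\chi)/\chi$ of the total. If we multiply by $T$ and differentiate at $T_0$, the nonlocal traces cancel. This leaves an equality valid for every architecture:
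\begin{equation}
\left.\frac{\partial}{\partial T}\,\frac{T}{G'}\right|_{T=T_0}=\frac{15r^2}{\rho\kappa}. \label{Equality}
\end{equation}

We now set $T=T_0$ and consider a random network. The axes form an isotropic Poisson process of lines. Two filaments are linked at their closest approach whenever the axes pass within a distance $a$. Along a given filament, the links then form a Poisson process of rate $1/\ell_c=\pi a\rho/2$. The partners have independent directions, with uniform azimuths and crossing angles $\psi$ distributed as $\sin^2\psi\,d\psi$. A link whose other end lies outside the sample is attached to the wall. The walls also hold the end slopes at their values at gelation, so these slopes are part of $y$.

The link stiffness per unit length, $\Lambda=K/\ell_c$, defines a second length $\ell_K=(\kappa/\Lambda)^{1/4}$. We shall show that, for a large sample and any $K$,
\begin{equation}
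\frac1{30(2\ell_c+\ell_K)^3}\le\frac{G'}{\rho\kappa\ell_p}
\le\min\left\{\frac5{7\ell_c^3},\ \frac{2\sqrt2}{15\ell_K^3}\right\}. \label{Bounds}
\end{equation}

For the first upper bound, note that $kTV\sigma^2/G'$ is the mean conditional variance of $A$ given $y$. Further conditioning can only reduce it. We therefore specify $u$ and $u'$ at every crosslink, which makes the strands independent clamped beams. Equation~(\ref{Trace}) applies to these constraints as well. For a strand of length $l$, it gives a mean variance $7l^4/(1800\ell_p^2)$ of the stored length \cite{NoteClamp}. For Poisson links, the sum of $l^4$ per unit length is $24\ell_c^3$. With Eq.~(\ref{Norm}), this yields $1/G'\ge7\ell_c^3/(5\rho\kappa\ell_p)$.

For the second upper bound, we write the variance of $u_i(s)$ along a transverse unit vector ${\bf e}$ as $kT\max_v[2{\bf e}\cdot v_i(s)-v\cdot Hv]$. We take a trial function $v$ that is confined to filament $i$ and does not depend on the link positions. Then $\overline{v\cdot Hv}=\int(\kappa|v''|^2+\Lambda|v|^2)ds$. Optimizing $v$ far from the walls gives
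\begin{equation}
r^2\ge2kT\int\frac{dq}{2\pi}\,\frac1{\kappa q^4+\Lambda}=\frac{\ell_K^3}{\sqrt2\,\ell_p}, \label{Trap}
\end{equation}
and the bound follows from Eq.~(\ref{Window}).

The lower bound requires that the filaments be localized even though every crosslink can move. We establish this by estimating $u_i^*(s)$ from $y$ \cite{NoteFilter}. At a link to filament $j$, write ${\bf n}_j={\bf n}_i\cos\psi+{\bf e}\sin\psi$. Since $u_j$ is perpendicular to ${\bf n}_j$, the quantity
\begin{equation}
Y=\frac{{\bf n}_j\cdot y_\alpha}{\sin\psi}={\bf e}\cdot u_i^*(s_\alpha)+\frac{{\bf n}_j\cdot\eta_\alpha}{\sin\psi}
\end{equation}
does not involve the shape of the partner. Its noise has mean variance $2b^2$, because $\overline{\sin^{-2}\psi}=2$.

We start an estimate $\hat u$ at one wall, where position and slope are known, and continue it as a straight line between links. At each link we add $g_1{\bf e}(Y-{\bf e}\cdot\hat u)$ to its position and $g_2{\bf e}(Y-{\bf e}\cdot\hat u)$ to its slope, with constants $g=(g_1,g_2)^T$. Let $P(s)$ be the $2\times2$ covariance of the errors in position and slope, averaged over the two polarizations and over the links. The curvature of $u^*$ is white noise of strength $1/\ell_p$. Each link acts on one polarization, chosen at random independently of the current error. Therefore $P(0)=0$ and
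\begin{equation}
\frac{dP}{ds}=\begin{pmatrix}2P_{12}&P_{22}\\P_{22}&1/\ell_p\end{pmatrix}
+\frac{RPR^T-P+2b^2gg^T}{2\ell_c},\qquad
R=\begin{pmatrix}1-g_1&0\\-g_2&1\end{pmatrix}. \label{Moments}
\end{equation}

Let $\ell$ be the positive root of $\ell^4=2\ell_c\ell^3+\ell_K^4$. Since $\ell\ge\ell_K$, we have $\ell\le2\ell_c+\ell_K$. We choose
\begin{equation}
g=\frac{\ell_c}{\ell^2}\begin{pmatrix}2\ell\\1\end{pmatrix},\qquad
P^*=\frac1{\ell_p}\begin{pmatrix}4\ell^3&2\ell^2\\2\ell^2&2\ell\end{pmatrix}.
\end{equation}
With $b^2=\ell_K^4/(\ell_c\ell_p)$, the two terms on the right of Eq.~(\ref{Moments}) equal $\pm\ell^4gg^T/(\ell_c^2\ell_p)$ at $P=P^*$, so $P^*$ is stationary. The difference $P^*-P$ obeys the homogeneous equation. That is the equation for the covariance of a random linear recursion, so it preserves positivity. As $P^*>0$, it follows that $P(s)\le P^*$ for all $s$.

We can thus estimate $u^*-\ell u^{*\prime}$ with an error variance of at most $P^*_{11}-2\ell P^*_{12}+\ell^2P^*_{22}=2\ell^3/\ell_p$ per polarization. Starting from the opposite wall, we can estimate $u^*+\ell u^{*\prime}$ equally well. The two errors have zero mean and are independent, since they depend on the curvature and links of disjoint parts of the filament. Averaging the two estimates and adding both polarizations gives $r^2\le2\ell^3/\ell_p$. With Eq.~(\ref{Window}), this completes the proof of Eq.~(\ref{Bounds}).

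For rigid links, Eq.~(\ref{Bounds}) establishes the scaling $G'\sim\kappa^2/(kT\xi^2\ell_c^3)$ without the affine assumption, although the affine average over strand lengths diverges for this network. The prefactor lies between $1/240$ and $5/7$; we have not determined its exact value. Equation~(\ref{Affine}), used with the mean spacing, is therefore too large by a factor of more than eight. The main reason is the large compliance of the longer strands.

The modulus can be found exactly when the crosslinks are numerous and weak, $\ell_c\ll\ell_K$. We let $\ell_c\to0$ at fixed $\Lambda$, and then take a large sample. The traces in Eq.~(\ref{Trace}) converge to those obtained by replacing $H$ with $H_\Lambda=\kappa D^2+\Lambda$ \cite{NoteLimit}. With $h=\kappa q^4+\Lambda$ and a friction coefficient $\zeta$ per unit length,
\begin{equation}
J(t)=\frac{30}{\rho\kappa}\int\frac{dq}{2\pi}\left[\Delta_q-\tfrac12\ell_pq^4\Delta_q^2\right],\qquad
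\Delta_q=\frac{kT}h\left(1-e^{-ht/\zeta}\right).
\end{equation}
The complex modulus follows from $1/G^*=i\omega\int_0^\infty e^{-i\omega t}J(t)\,dt$. With $\Omega=i\omega\zeta/\Lambda$, this transform turns the square bracket into
\[
\frac{kT}\Omega\left[\frac{1+\Omega/2}{h+\Lambda\Omega/2}-\frac1{h+\Lambda\Omega}\right].
\]
Both integrals have the form of Eq.~(\ref{Trap}), and we find
\begin{equation}
G^*(\omega)=\frac{\sqrt2}{15}\,\frac{\rho\kappa\ell_p}{\ell_K^3}\,
\frac{\Omega}{(1+\Omega/2)^{1/4}-(1+\Omega)^{-3/4}}. \label{Complex}
\end{equation}

At high frequency this becomes $\rho\kappa\ell_p(2i\omega\zeta/\kappa)^{3/4}/15$, the known result for free filaments \cite{GM,Morse98}. At low frequency it gives
\begin{equation}
G'=\frac{8\sqrt2}{105}\,\frac{\rho\kappa^{5/4}}{kT}\left(\frac K{\ell_c}\right)^{3/4}, \label{Weak}
\end{equation}
which corresponds to $\chi=7/8$. By Eq.~(\ref{Split}), only $1/7$ of the compliance is entropic. The familiar picture of a filament in a straight harmonic trap \cite{Granek,TOF} contains only this part. It gives the same exponents, but a modulus seven times too large.

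The limiting energy also determines the nonlinear response, for which we again distinguish $T$ from $T_0$. At zero tension the mean shape has the spectrum $kT_0\Lambda/(\kappa q^4h)$. A tension $\tau$ multiplies each of its modes by $h/(h+\tau q^2)$, and changes the thermal spectrum to $kT/(h+\tau q^2)$. The relative extension is thus
\begin{equation}
\epsilon=\int\frac{dq}{2\pi}\,q^2\left\{kT\left[\frac1h-\frac1{h+\tau q^2}\right]
+\frac{kT_0\Lambda h}{\kappa q^4}\left[\frac1{h^2}-\frac1{(h+\tau q^2)^2}\right]\right\}.
\end{equation}
For $x^2=1+\tau/(2\sqrt{\kappa\Lambda})>0$, the integrals give \cite{NoteIntegrals}
\begin{equation}
\frac\epsilon{\theta_0}=\frac T{T_0}\left(1-\frac1x\right)+3x-1-\frac3{2x}-\frac1{2x^3},\qquad
\theta_0=\frac{kT_0\ell_K}{2\sqrt2\,\kappa}. \label{Extension}
\end{equation}

The entropic term saturates. By itself it would give a maximum strain of the kind found in Ref.~\cite{MKJ}, and the stiffening law $d\sigma/d\theta\sim\sigma^{3/2}$ \cite{Gardel}. The frozen part does not saturate, because increasing tension straightens ever longer bends against the crosslinks. Under a shear $\theta$ of the walls, $\epsilon=\theta n_xn_y$, and $\sigma$ is the orientational average of $\rho\tau n_xn_y$. For $\theta_0\ll\theta\ll1$, stretched filaments carry $\tau\simeq2\sqrt{\kappa\Lambda}\,(\epsilon/3\theta_0)^2$, while compressed ones carry a bounded load. Hence $\sigma\sim\theta^2$, or
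\begin{equation}
d\sigma/d\theta\sim\sigma^{1/2}, \label{Stiffening}
\end{equation}
as long as the crosslinks remain Hookean.

These results have been derived for the energy of Eq.~(\ref{Energy}), with filaments that span the sample. A scaling estimate, which is not a proof, indicates that they also describe bulk gels in which $\ell\ll\ell_p$ and the filaments are much longer than $(\ell\ell_p)^{1/2}$ \cite{NoteRange}. They do not cover the bending regime of shorter filaments, or gels that bundle or acquire prestress as they form. An entangled solution eventually relaxes its tension \cite{IM,Morse98}. Before it does so, and within the harmonic tube model \cite{Morse01}, the same calculation gives $G'=8\rho\kappa/(105r^2)$. Since the tube radius scales as $r\sim\rho^{-3/5}$, this expresses the amplitude of the $\rho^{11/5}$ law of Ref.~\cite{MKJ} through a measurable length.

Three predictions are open to experiment. First, Eq.~(\ref{SumRule}) relates bulk rheology to the motion of a label on a filament. In contrast with bead microrheology \cite{MW}, no probe size enters. For F-actin at 1 mg/ml, with $\rho\simeq40\ \mu{\rm m}^{-2}$ and $\kappa\simeq7\times10^{-26}$ J\,m, a measured $r=50$ nm would imply a modulus between 75 and 150 Pa. Second, for dense, flexible crosslinks the modulus should grow as the $3/4$ power of the number of links per filament, rather than as its cube, and the gel should stiffen according to Eq.~(\ref{Stiffening}). Third, a gel should retain a memory of the temperature at which it formed. For weak crosslinks at fixed $\kappa$ and $K$, its modulus should vary as $1/(6T_0+T)$, where a purely entropic theory gives $1/T$.

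\begin{thebibliography}{99}
\bibitem{NoteLimit} Here $H$ and $H_\Lambda$ act on deflections clamped at the walls. Put $W=H-H_\Lambda$ and $X=H_\Lambda^{-1/2}WH_\Lambda^{-1/2}$. The diagonal of the kernel of $H_\Lambda^{-1}$ is at most its bulk value $c_0=1/(2\sqrt2\Lambda\ell_K)$. On a single filament, $W$ is a Poisson sum of delta functions minus its mean. These blocks contribute at most $2K^2c_0^2/\ell_c$ per unit length to $\overline{\Tr X^2}$. Two filaments share at most one link, so each partner adds at most $2K^2c_0^2$ through the block that couples them. Thus $\overline{\Tr X^2}/(\rho V)\le\ell_c/(2\ell_K^2)$. In a sample of diameter $L$, we have $H\ge\kappa D^2\ge H_\Lambda/[1+(L/\pi\ell_K)^4]$, so $(1+X)^{-1}$ is bounded uniformly in $\ell_c$. It follows that $H^{-1}-H_\Lambda^{-1}=-H_\Lambda^{-1/2}(1+X)^{-1}XH_\Lambda^{-1/2}$ tends to zero in mean squared Hilbert--Schmidt norm per unit filament length. For $\Gamma=1/\zeta$, $\Delta(t)$ is a Lipschitz function of $H^{-1}$ with constant $kT$, and so converges in the same sense. Both traces in Eq.~(\ref{Trace}), per unit length and at unit tension scale, then converge when restricted to sine modes with $q<q_0$. The remainder vanishes uniformly as $q_0\to\infty$, because $0\le\Delta\le C_0$.
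\bibitem{NoteRange} A filament has a stretch modulus $\mu\sim\kappa\ell_p/\ell^3$, and its partners resist axial displacement with a stiffness of order $\kappa/\ell^4$ per unit length. Tension therefore varies over a distance $\lambda\sim(\ell\ell_p)^{1/2}\gg\ell$, which for rigid links is the crossover length of Ref.~\cite{CMM}. The axial fluctuations omitted from the crosslink energy have variance $kT\lambda/\mu\sim r^2(\ell/\ell_p)^{1/2}\ll r^2$.
\end{thebibliography}

\end{document}
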